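\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\numberwithin{equation}{section}

\title[A moment of order four over the zeros of $\zeta$]{A weighted two-level density and a moment of order four over the zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the generalized Riemann hypothesis, we compute the two-level density of the zeros of $\zeta$ weighted by $|\zeta(\frac12+it)\zeta(\frac12+it')|^2$, on average over $t-t'$, with no restriction on the size of the Fourier support. We also prove that the sum of $|\zeta'(\rho)\zeta'(\rho')|^2$ over the pairs of zeros of height up to $T$ which lie within $(\log T)^{-1+\delta}$ of each other is asymptotic to $\frac{67}{60480\pi^3}T(\log T)^9$. Both results rest on the evaluation of a bilinear form with kernel $e(2\sqrt{mn})$ at the critical length.
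\end{abstract}
\maketitle

\section{Introduction}

Random matrix theory makes precise predictions for the position of the zeros of the Riemann zeta-function near the points where $\zeta$ is large. They can be tested by means of
\[
N_f(t):=\sum_\gamma f\Big(\frac{(\gamma-t)\cL}{2\pi}\Big),\qquad \cL:=\log T,\quad t\asymp T.
\]
Here $\rho=\frac12+i\gamma$ runs over the non-trivial zeros, $f$ is real and even, and $\hat f(y):=\int f(x)e(-xy)\,dx$ is smooth and compactly supported, with $e(x):=e^{2\pi ix}$.

Fazzari~\cite{Faz} conjectured an asymptotic formula for the mean of $N_f$ against $|\zeta(\frac12+it)|^{2k}dt$. Bettin and Fazzari~\cite{BF} proved it for $k=1$, and for $k=2$ when $\hat f$ is supported in $(-\frac12,\frac12)$. See~\cite{Faz2,SS} for other weighted statistics. As explained in~\cite{BF}, on the Riemann hypothesis (RH) the conjecture is equivalent to that of Hughes~\cite{Hug} on $\sum_\rho|\zeta(\rho+2\pi i\alpha/\cL)|^{2k}$. Its limiting case $\alpha\to0$ is the conjecture of Hughes, Keating and O'Connell~\cite{HKO} on the moments of $\zeta'(\rho)$. For $k=1$ this is a theorem of Gonek~\cite{Gon}. For $k=2$ it reads
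\begin{equation}\label{hko}
\sum_{0<\gamma\le T}|\zeta'(\rho)|^4\sim\frac{T\cL^9}{2880\pi^3},
\end{equation}
and Ng~\cite{Ng} obtained the order of magnitude on RH.

These problems of order four share one difficulty. Let $X(s):=\zeta(1-s)/\zeta(s)$, so that $|\zeta|^4=X^2\zeta^4$ on the critical line. The explicit formula and stationary phase lead to sums
\[
\sum_{n\asymp T^2}c(n)e(-2\sqrt n),
\]
with $c$ a convolution of divisor and von Mangoldt functions. RH bounds such a sum by $T^{3/2+o(1)}$, which is also the size of the expected main term. For $c=\Lambda$, lowering the exponent is a case of Hypothesis S of Iwaniec, Luo and Sarnak~\cite{ILS}. The twisted fourth moment avoids the difficulty only for primes below $T^{1/2}$, and this is the origin of the restriction on the support in~\cite{BF}.

In this paper we evaluate such sums when $n$ is given as a product of two integers of size $T$, with no restriction on their prime factors. This is the shape that arises when the two factors $|\zeta|^2$ are separated by a small shift over which one integrates. By GRH we mean the Riemann hypothesis for Dirichlet $L$-functions and for the $L$-functions of holomorphic and Maass newforms of squarefree level and trivial character.\footnote{Proofs for $\zeta$ and for Dirichlet $L$-functions have recently been announced, see~\cite{Liu}. We keep these as hypotheses, together with the one on cusp forms.}

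Fix real functions $r$ and $\phi$ with $\hat r\in\mathcal C_c^\infty(\R)$, $\phi\in\mathcal C_c^\infty(\R_{>0})$ and $r(0)=\int\phi=1$, and let
\[
\cI(\Phi_1,\Phi_2):=\frac{\pi}{2T\cL^3}\iint\Phi_1(t)\Phi_2(t')\,r(t-t')\,\phi\Big(\frac tT\Big)\,dt\,dt',
\]
where functions of $s$ are evaluated on the critical line. The normalization gives $\cI(|\zeta|^2,|\zeta|^2)\to1$. We also write
\[
\mathcal W(f):=\hat f(0)-4\int_0^1\hat f(y)(1-y)^3dy,\qquad
f^\sharp(x):=\int_{(x-1)/2}^{(x+1)/2}\hat f(y)(x-y)\,dy.
\]

\begin{thm}\label{T1}
Assume GRH and let $f,g$ be real and even with $\hat f,\hat g\in\mathcal C_c^\infty(\R)$. As $T\to\infty$ we have $\cI(N_f|\zeta|^2,|\zeta|^2)\to\mathcal W(f)$ and
\begin{align*}
\cI(N_f|\zeta|^2,N_g|\zeta|^2)\to{}&\hat f(0)\mathcal W(g)+\hat g(0)\mathcal W(f)-\hat f(0)\hat g(0)+2\int_0^1\hat f(y)\hat g(y)\,y(1-y)^3dy\\
&+8\int_0^1\!\!\int_0^{1-y}\hat f(y)\hat g(z)(1-y-z)^3dz\,dy+6\int_0^1f^\sharp(x)g^\sharp(x)\,dx.
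\end{align*}
\end{thm}

The first limit is a diagonal computation and needs only RH. The second involves the exponential sums above, which produce its last term. The same method gives what is, to our knowledge, the first asymptotic formula for a moment of order four of $|\zeta'(\rho)|$.

\begin{thm}\label{T2}
Assume GRH and fix $0<\delta<1$. Uniformly for $\cL^{-1+\delta}\le\eta\le\cL^{1-\delta}$ we have
\[
\sum_{0<\gamma\le T}\ \sum_{|\gamma'-\gamma|\le\eta}|\zeta'(\rho)|^2|\zeta'(\rho')|^2\sim\frac{67}{60480\pi^3}\,T\cL^9.
\]
\end{thm}

At the lower end of this range a zero is paired, on average, with only $O(\cL^\delta)$ neighbours. According to~\eqref{hko}, the terms $\gamma=\gamma'$ should make up $21/67$ of the sum. Correlations between the values $|\zeta'(\rho)|$ were studied numerically by Hiary and Odlyzko~\cite{HO}.

We also obtain a case of the ratios conjecture~\cite{CFZ}. For finite multisets $A,B$ of complex numbers with $|A|=|B|+2$, let
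\[
F_{A,B}(s):=\frac{\prod_{\alpha\in A}\zeta(s+\alpha/\cL)}{\prod_{\beta\in B}\zeta(s+\beta/\cL)},\qquad
R_{A,B}(z):=\frac{\prod_{\beta\in B}(z+\beta)}{\prod_{\alpha\in A}(z+\alpha)},
\]
and $E_{A,B}(\xi):=\frac1{2\pi i}\oint e^zR_{A,B}(z+i\xi)R_{A,B}(z-i\xi)\,dz$. Here and below the contour encloses all the poles.

\begin{thm}\label{T3}
Assume GRH and fix $(A,B)$ and $(A',B')$ with $\Re\beta>0$ for all $\beta\in B\cup B'$. Then
\[
\cI(XF_{A,B},XF_{A',B'})\to\frac{12}\pi\int_\R E_{A,B}(\xi)E_{A',B'}(\xi)\,\xi^2d\xi .
\]
\end{thm}

In the language of~\cite{CFZ} the main term consists of two-swap terms. There may be any number of denominators, at distance $\asymp1/\cL$ from the critical line. For comparison, the ratio of two over two zeta-functions, with conjugate denominators and no average over a shift, is known on RH at distance $\gg\cL^{-1/2+\eps}$ by work of Ye~\cite{Ye}.

We have not been able to remove the average over $t-t'$. Thus~\eqref{hko} and the full case $k=2$ of Fazzari's conjecture remain open. They involve integers $n\asymp T^2$ with no divisor close to $T$, which our argument does not reach.

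\medskip

The three theorems follow from one mean value formula. For a continuous function $G$ let
\[
\Lambda_G(n):=\cL^{-1}\Lambda(n)G(\log n/\cL).
\]
Let $d$ be the divisor function and let $\cA$ be the complex linear span of the sequences $d*\Lambda_{G_1}*\dots*\Lambda_{G_j}$, with $j\ge0$ and $G_i$ polynomials. The scalars and the polynomials do not depend on $T$. We call a sequence $a$ \emph{admissible} if for every $\eps>0$ there is $a'\in\cA$ such that $|a(n)-a'(n)|\le\eps d(n)$ for all $n\le T^2$ and all large $T$. An example is
\[
\tau_\xi(n):=\sum_{n_1n_2=n}(n_1/n_2)^{i\xi/\cL},\qquad \xi\in\R.
\]
We shall see that for admissible $a,b$ there is a number $\langle a,b\rangle$ such that
\begin{equation}\label{ip}
\sum_na(n)\overline{b(n)}V\Big(\frac nx\Big)=\Big(\langle a,b\rangle\int V+o(1)\Big)\frac6{\pi^2}x\cL^3\qquad(T/\cL\le x\le T\cL)
\end{equation}
for each $V\in\mathcal C_c^\infty(\R_{>0})$. Let $\mathcal H$ be the Hilbert space obtained from this semi-definite form, and let $\Pi$ be the orthogonal projection onto the closed span of the $\tau_\xi$. Finally, for a real $w$ with $\hat w\in\mathcal C_c^\infty(\R)$, let
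\[
D_a(t;w):=X(\tfrac12+it)\sum_n\frac{a(n)}{n^{1/2+it}}\,\hat w\Big(\frac1{2\pi}\log\frac{2\pi n}t\Big).
\]

\begin{prop}\label{P1}
Let $a,b$ be admissible, let $w_1,w_2$ be as above, let $\phi\in\mathcal C_c^\infty(\R_{>0})$ and put $\kappa:=\frac{12}\pi\int\phi\int w_1w_2$. On RH we have
\begin{equation}\label{diag}
\int D_a(t;w_1)\overline{D_b(t;w_2)}\,\phi(t/T)\,dt=\big(\kappa\langle a,b\rangle+o(1)\big)T\cL^3,
\end{equation}
and on GRH we have
\begin{equation}\label{cross}
\int D_a(t;w_1)D_b(t;w_2)\,\phi(t/T)\,dt=\big(\kappa\langle\Pi a,\bar b\rangle+o(1)\big)T\cL^3.
\end{equation}
\end{prop}

Formula~\eqref{cross} is in turn a consequence of the following inequality. It says that a sequence in $\cA$ can resonate with $e(2\sqrt{mn})$ only through the coefficients of Eisenstein series.

\begin{prop}\label{P2}
Assume GRH and let $U\in\mathcal C_c^\infty(\R_{>0}^2)$. For $a,b\in\cA$ and $Q\ge2$ we have
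\[
\limsup_{T\to\infty}\frac1{T\cL^3}\bigg|\sum_{m,n}\frac{a(m)b(n)}{(mn)^{1/4}}e(-2\sqrt{mn})\,U\Big(\frac mT,\frac nT\Big)\bigg|\le\|b\|\Big(\frac{C\|a\|}{\sqrt Q}+C_Q\|\Pi a\|\Big),
\]
where $C$ depends only on $U$, and $C_Q$ only on $U$ and $Q$.
\end{prop}

To prove this we make the two lengths slightly unequal and apply the Cauchy--Schwarz inequality and Poisson summation. This produces, for each $h\ll\cL^{1/3}$, the single term $x=1$ of a Kloosterman sum $\sum_{x\bmod h}^*e((xm+\bar xm')/h)$. Distinct Dirichlet $L$-functions are rarely large at the same point, and we deduce from this that all the terms contribute equally. We may then complete the sum and apply the Kuznetsov formula, in which the average over $h$ makes the cusp forms negligible.

Several of the ingredients have precedents. The first step reflects the relation $(ST)^3=1$ in the modular group, and the idea that an Euler product can stand in for twisted functional equations goes back to Conrey and Farmer~\cite{CF}. Links between $e(2\sqrt{mn})$ and spectral averages appear in~\cite{ILS,IL}. The use of bounds for shifted moments to save a power of a logarithm at a critical length is due to Soundararajan and Young~\cite{SY}.

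\medskip

In Section~\ref{S2} we deduce Theorems~\ref{T1} and~\ref{T3} from Proposition~\ref{P1}. Section~\ref{S3} contains the bounds for shifted moments, and Section~\ref{S4} the proof of Theorem~\ref{T2}. Propositions~\ref{P1} and~\ref{P2} are proved in Sections~\ref{S5} and~\ref{S6}. The Appendix gives the corresponding computation for random matrices. Throughout, $\eps$ is arbitrarily small and $J$ is arbitrarily large.

\section{The weighted two-level density}\label{S2}

\subsection{The inner product}
Since $d*\Lambda=\frac12d\log$, for $n\le T^2$ we have
\[
|d*\Lambda_{G_1}*\dots*\Lambda_{G_j}(n)|\le d(n)\prod_i\max_{[0,2]}|G_i|.
\]
Thus admissible sequences are $O(d(n))$ in this range, and these convolutions are admissible for all continuous $G_i$. We write $a_G:=d*\Lambda_G$. The coefficients of $F_{A,B}$ are admissible too, because
\[
F_{A,B}(s)=\zeta(s)^2\exp\Big(\sum_n\frac{\Lambda_G(n)}{n^s}\Big),\qquad G(y)=\frac1y\Big(\sum_{\alpha\in A}e^{-\alpha y}-\sum_{\beta\in B}e^{-\beta y}-2\Big).
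\]
In the other direction,
\begin{equation}\label{der}
\sum_n\frac{\Lambda_G(n)}{n^s}=-\frac{\partial}{\partial\alpha}\frac{\zeta(s+\alpha/\cL)}{\zeta(s+\beta/\cL)}\Big|_{\alpha=\beta}\qquad\text{for }G(y)=e^{-\beta y}.
\end{equation}
Hence every element of $\cA$ is a linear combination of derivatives, with respect to the shifts and at the origin, of coefficients of functions $F_{A,B}$.

\begin{lemma}
Assume RH. Then~\eqref{ip} holds for all admissible $a,b$. If $a$ and $b$ are the coefficients of $F_{A,B}$ and $F_{A',B'}$, then
\begin{equation}\label{ipf}
\langle a,\bar b\rangle=\frac1{2\pi i}\oint e^z\,\frac{\prod_{\alpha\in A}R_{A',B'}(z+\alpha)}{\prod_{\beta\in B}R_{A',B'}(z+\beta)}\,dz.
\end{equation}
\end{lemma}

\begin{proof}
In the second case a comparison of Euler products gives
\[
\sum_n\frac{a(n)b(n)}{n^s}=Y(s)\frac{\prod_{\alpha\in A}F_{A',B'}(s+\alpha/\cL)}{\prod_{\beta\in B}F_{A',B'}(s+\beta/\cL)},
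\]
where $Y$ is holomorphic and bounded for $\Re s\ge\frac35$, and $Y(s)=6/\pi^2+O(1/\cL)$ for $s=1+O(1/\cL)$. We apply Mellin inversion and move the contour to $\Re s=\frac35$. The poles are enclosed by a circle $s=1+z/\cL$ with $|z|$ constant, and this gives~\eqref{ip} and~\eqref{ipf}. The convergence is uniform for bounded shifts, so by Cauchy's formula~\eqref{ip} holds on $\cA$. It extends to admissible sequences since $\sum_{n\le x}d(n)^2\ll x\log^3x$.
\end{proof}

In particular $\langle d,d\rangle=\frac16$. Take $G(y)=e^{-\beta y}$ and $G_1(y)=e^{-\beta'y}$ with $\beta,\beta'$ real. By~\eqref{der} and~\eqref{ipf}, the numbers $\langle a_G,\tau_\xi\rangle$ and $\langle a_G,a_{G_1}\rangle$ are the inverse Laplace transforms at $1$ of
\[
\frac1{(z^2+\xi^2)^2}\sum_\pm\frac1{z+\beta\pm i\xi}\qquad\text{and}\qquad\frac1{z^4}\Big(\frac1{(z+\beta+\beta')^2}+\frac4{(z+\beta)(z+\beta')}\Big).
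\]
Therefore
\begin{align}
\langle a_G,\tau_\xi\rangle&=\int_0^1G(y)\cos(\xi y)\int_0^{1-y}x\,\frac{\sin\xi x}\xi\,dx\,dy,\label{f1}\\
\langle a_G,a_{G_1}\rangle&=\frac16\int_0^1G(y)G_1(y)\,y(1-y)^3dy+\frac23\int_0^1\!\!\int_0^{1-y}G(y)G_1(z)(1-y-z)^3dz\,dy.\label{f2}
\end{align}
By density these hold for all real continuous $G,G_1$. The case $\xi=0$ of~\eqref{f1} is $\langle a_G,d\rangle=\frac13\int_0^1G(y)(1-y)^3dy$.

Similarly,~\eqref{ipf} gives
\[
\langle\tau_\xi,\tau_{\xi'}\rangle=\frac12\int_0^1\frac{\sin\xi x}{\xi}\,\frac{\sin\xi'x}{\xi'}\,dx.
\]
Hence $\tau_\xi\mapsto\xi^{-1}\sin\xi x$ extends to an isometry from $\Pi\mathcal H$ onto $L^2([0,1],\frac12dx)$. Let $a^\sharp$ be the image of $\Pi a$, so that $\xi\langle a,\tau_\xi\rangle=\frac12\int_0^1a^\sharp(x)\sin\xi x\,dx$. By Plancherel's identity,
\begin{equation}\label{planch}
\langle\Pi a,\bar b\rangle=\frac12\int_0^1a^\sharp(x)b^\sharp(x)\,dx=\frac2\pi\int_\R\langle a,\tau_\xi\rangle\langle b,\tau_\xi\rangle\,\xi^2d\xi.
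\end{equation}
We have $\cos(\xi y)\int_0^{1-y}x\sin\xi x\,dx=\frac12\int_{2y-1}^1(x-y)\sin\xi x\,dx$. Inserting this in~\eqref{f1} and changing $x$ to $-x$ on the negative axis, we find
\begin{equation}\label{f3}
a_G^\sharp(x)=\int_{(x-1)/2}^{(x+1)/2}G(|y|)(x-y)\,dy.
\end{equation}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T3}}
We need the following remark on local averages.

\begin{lemma}\label{loc}
Let $\sigma\in[\frac12,\frac12+\frac1\cL]$. Let $F(s)=\sum a(n)n^{-s}$ converge absolutely at $s=\frac32$ and be meromorphic for $\Re s\ge\sigma$. Suppose that $F(s)\ll(T+|s|)^{O(1)}$ there if $|s-1|\ge\frac14$, and that $F(\sigma+it)\ll T^\eps$ for $t\asymp T$. Then, for $t\asymp T$,
\[
\int_{\Im u=\frac12-\sigma}(XF)(\tfrac12+iu)\,w(u-t)\,du=D_a(t;w)+O(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
The function $w$ is entire and decays rapidly in horizontal strips. For $|u-t|\le T^\eps$, Stirling's formula gives
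\[
X(\tfrac12+iu)=X(\tfrac12+it)(t/2\pi)^{i(u-t)}\big(1+O(T^{-1+2\eps})\big).
\]
We replace $X$ by this main term on the whole line, move the contour to $\Im u=-1$ and integrate term by term. The poles near $u=-i/2$ contribute $O(T^{-J})$.
\end{proof}

On RH the lemma applies with $\sigma=\frac12$ to $\zeta(s)^2\sum\Lambda_{\hat f}(n)n^{-s}$. It also applies to $F_{A,B}$ when $\Re\beta>0$ for all $\beta\in B$. Indeed, the modulus of the completed zeta-function increases with the distance from the critical line, so in bounding $F_{A,B}$ we may suppose that all $\Re\alpha$ are positive as well. Moreover $\zeta'/\zeta\ll\cL^2/\log\cL$ for $t\asymp T$ at distance $\gg1/\cL$ from the line, by~\cite[Theorems 14.13 and 14.15]{Tit}. Hence each quotient $\zeta(s+\alpha/\cL)/\zeta(s+\beta/\cL)$ is $O(T^\eps)$.

Take $w_1=r$, and take $w_2$ real and even with $\hat w_2=1$ on the support of $\hat r$. Then $\int w_1(t-u)w_2(t'-u)\,du=r(t-t')$ and $\int w_1w_2=1$. Write $\Phi^w(t):=\int\Phi(u)w(u-t)\,du$. The functions $\Phi_i$ that we consider are $O(T^\eps)$ for $t\asymp T$ and grow polynomially. Since $\phi(t/T)$ has derivative $O(1/T)$, we get
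\begin{equation}\label{win}
\cI(\Phi_1,\Phi_2)=\frac\pi{2T\cL^3}\int\Phi_1^{w_1}(t)\Phi_2^{w_2}(t)\phi(t/T)\,dt+o(1).
\end{equation}
Theorem~\ref{T3} now follows from Lemma~\ref{loc},~\eqref{cross} and~\eqref{planch}.

For Theorem~\ref{T1} we use the explicit formula in the form of~\cite[Section 2.1]{BF}:
\[
N_f(t)=\hat f(0)\frac{\log(t/2\pi)}\cL-2\Re\sum_n\frac{\Lambda_{\hat f}(n)}{n^{1/2+it}}+O(T^{-1/2})\qquad(t\asymp T).
\]
Let $b_f:=\frac12\hat f(0)d-a_{\hat f}$. Since $|\zeta|^2=X\zeta^2$ is real, Lemma~\ref{loc} gives
\[
(|\zeta|^2)^w=D_d+O(T^{-1/2}),\qquad(N_f|\zeta|^2)^w=2\Re D_{b_f}+O\big(|D_d|/\cL+T^{-1/3}\big).
\]
By~\eqref{diag} and the Cauchy--Schwarz inequality, the errors contribute $o(1)$ to~\eqref{win}. As $D_d$ is real up to $O(T^{-1/2})$, formula~\eqref{diag} shows that the first limit is $12\langle b_f,d\rangle=\mathcal W(f)$. By~\eqref{diag} and~\eqref{cross} the second limit is
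\[
12\langle b_f,b_g\rangle+12\langle\Pi b_f,b_g\rangle.
\]
We expand this using $\Pi d=d$ and~\eqref{f1}--\eqref{f3}, and obtain the stated expression. \qed

\section{The shifted moments}\label{S3}

We assume GRH and write $\sigma_0:=\frac12+\frac1\cL$ and $\cL_2:=\log\cL$. Fix a squarefree $q$, and let $\ff$ run over the holomorphic and Maass newforms of level dividing $q$. Put $\nu_\ff=k-1$ if $\ff$ has weight $k$, and $\nu_\ff=2it_\ff$ if $\ff$ is a Maass form with spectral parameter $t_\ff$. The Hecke eigenvalues $\lambda_\ff(n)$ are real and bounded by $d(n)n^{7/64}$, see~\cite{Kim}. With $\omega_\ff$ the harmonic weights, the spectral large sieve~\cite[Theorem 2]{DI} gives
\begin{equation}\label{ls}
\sum_{|\nu_\ff|\le K}\omega_\ff\Big|\sum_{n\le K}c_n\lambda_\ff(n)\Big|^2\ll K^2\sum_{n\le K}|c_n|^2\qquad(K\ge1).
\end{equation}

Let $L(s)$ be either $L(s,\psi)$ or $L(s,\ff)$. For a fixed $j\ge1$, as large as will be needed, define
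\[
\fm(t):=\cL_2^2\Big(1+\frac1\cL\Big|\frac{L'}L\Big(\frac12+\frac{\cL_2^2}\cL+it\Big)\Big|\Big),\qquad\cM(t):=|L(\sigma_0+it)|^2\,\fm(t)^j.
\]
We write $\cM(t,\psi)$ or $\cM(t,\ff)$ accordingly. All analytic conductors will be $T^{O(1)}$, and $|t|\gg T^{1/2}$ in the case of characters. The logarithmic derivative of the completed primitive $L$-function has positive real part for $\Re s>\frac12$. Carath\'eodory's inequalities for such functions give, for each fixed $k\ge1$,
\begin{equation}\label{car}
\cL^{-k}(\log L)^{(k)}(\sigma_0+it)\ll\fm(t).
\end{equation}

\begin{lemma}\label{mom}
Let $\psi,\psi'$ be characters modulo $h\le\cL$, and let $T^{1/2}\le T'\le T^2$ and $|v|\le T^{1/4}$. Then
\begin{equation}\label{m1}
\frac1{T'}\int_{T'\le|t|\le2T'}\cM(t+v,\psi)\cM(t,\psi')\,dt\ll\cL^{2+\eps}\big|L(1+\tfrac1\cL+iv,\psi\overline{\psi'})\big|^2.
\end{equation}
For $T^{1/2}\le K\le T$ and $|t|,|t'|\le T$ we have
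\begin{equation}\label{m2}
\frac1{K^2}\sum_{|\nu_\ff|\le K}\omega_\ff\,\cM(t,\ff)\cM(t',\ff)\ll\cL^{2+\eps}\prod_\pm\big|\zeta(1+\tfrac1\cL+i(t\pm t'))\big|^2.
\end{equation}
\end{lemma}

\begin{proof}
We follow the method of Soundararajan~\cite{Sou}, see also~\cite{Cha2,SY}, and treat both cases together. Let $\mu$ be the measure on the left hand side, which has mass $O(1)$. Sums over $p$ omit the primes dividing $h$, respectively $q$.

Let $\E$ be the expectation obtained by replacing the $p^{-it}$ with independent variables uniform on the circle in the first case, and the $\lambda_\ff(p)$ with independent Sato--Tate variables in the second. Let $P$ be a polynomial of degree at most $2k$ in these variables and their conjugates, with $p\le y$ and $y^k\le T^{1/10}$. Then $\int|P|^2d\mu\ll\E|P|^2$. In the first case this is the mean value theorem, since the frequencies are $\gg T^{-2/5}$ apart. In the second it follows from the Hecke relations and~\eqref{ls}.

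We apply this to $P=S^k$, where $S$ is a real sum of the form $\sum_{p\le y}\Re(c_pp^{-it})$ or $\sum_{p\le y}c_p\lambda_\ff(p)$. The summands are symmetric, and their even moments are at most those of a Gaussian of the same variance. Hence
\begin{equation}\label{gauss}
\int S^{2k}d\mu\ll\big(2k\,\E S^2/e\big)^k\qquad(y^k\le T^{1/10}).
\end{equation}
For sums of $\Re(c_pp^{-2it})$ or $c_p\lambda_\ff(p^2)$ the same holds with $2/e$ replaced by an absolute constant.

We first bound $\fm$. Fix $k$ and let $y=T^{1/(10k)}$. We have $L'/L\ll\cL\log(T+|s|)$ on $\Re s=\sigma_0$. Shifting a Mellin integral to this line shows that $-L'/L(\frac12+\cL_2^2/\cL+it)$ equals its Dirichlet series, smoothly truncated at $y$, up to $O(y^{-(\cL_2^2-1)/\cL}\cL^3+1)=O(1)$. The primes give sums $S$ with $\E S^2\ll\cL^2$. The squares give $O(\cL)$ plus sums with $\E S^2\ll1$, and the remaining terms give $O(\cL)$. Thus
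\begin{equation}\label{mm}
\int\fm^{2k}d\mu\ll_k\cL_2^{4k}.
\end{equation}

Next, write $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$ and $u_x(n):=n^{-1/\log x}\log(x/n)/\log x$. For primitive $L$ and $2\le x\le T$ we have
\[
\log|L(\sigma_0+it)|\le\Re\sum_{2\le n\le x}\frac{\Lambda_L(n)u_x(n)}{n^{1/2+it}\log n}+O\Big(\frac\cL{\log x}\Big).
\]
This is stated on the critical line in~\cite[Proposition]{Sou} and~\cite[Theorem 2.1]{Cha}. The proof there bounds $\log|L|$ at $\frac12+\frac1{\log x}$ and uses the monotonicity of the completed $L$-function, so it applies at $\sigma_0$ too.

Let $L_1,L_2$ be the two values of $L$-functions that occur. In the first case put
\[
X_p=2\Re\big((\psi(p)p^{-iv}+\psi'(p))p^{-it}\big),\qquad y_p=0,
\]
and in the second put
\[
X_p=2\big(\cos(t\log p)+\cos(t'\log p)\big)\lambda_\ff(p),\qquad y_p=-\cos(2t\log p)-\cos(2t'\log p).
\]
Let $\mathcal X:=2\log|L_1L_2|-\sum_{p\le T}y_p/p$. Using $\Lambda_L(p^2)=(\lambda_\ff(p^2)-1)\log p$ in the second case, we obtain for some constant $C_0$
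\begin{equation}\label{maj}
\mathcal X\le\sum_{p\le x}\frac{X_pu_x(p)}{\sqrt p}+S_3+\frac{C_0\cL}{\log x}+O(\cL_2^{1/2}).
\end{equation}
Here $S_3$ is a sum of the second type over $p\le\sqrt x$, with $\E S_3^2\ll1$. The last term accounts for the omitted primes and the higher prime powers.

Put $\varsigma^2:=\sum_{p\le T}\E X_p^2/p+\eps\cL_2$. For $V\ge\eps\cL_2$ take $x=T^{C_0/(\eps V)}$ and $z=x^{1/\cL_2}$. If $x<2$, then~\eqref{maj} with $x=2$ shows that $\mathcal X\le V$ everywhere. Otherwise we split the sum in~\eqref{maj} at $z$, as $S_1+S_2$. If $\mathcal X>V$, then
\[
S_1>V_1:=(1-4\eps)V,\quad\text{or}\quad S_2>\eps V,\quad\text{or}\quad S_3>\eps V.
\]
As $\E S_2^2\ll\log\cL_2$, the choice $k=\lfloor\eps V/(10C_0)\rfloor$ shows that the last two events have measure $O(e^{-2V})$. For $S_1$ we may use~\eqref{gauss} with any $k\le\eps V\cL_2/(10C_0)$. We take $k=\lfloor V_1^2/(2\varsigma^2)\rfloor$ if $V\le\cL_2^{3/2}$ and $k=\lfloor2V\rfloor$ otherwise. Altogether
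\[
\mu(\mathcal X>V)\ll e^{-V_1^2/(2\varsigma^2)}+e^{-2V},
\]
and so $\int e^{(1+\eps)\mathcal X}d\mu\ll\cL^{O(\eps)}e^{\varsigma^2/2}$. By H\"older's inequality and~\eqref{mm}, the left hand sides of~\eqref{m1} and~\eqref{m2} are
\[
\ll\cL^{O(\eps)}\exp\Big(\sum_{p\le T}\frac{\frac12\E X_p^2+y_p}p\Big).
\]
The numerator equals $2+2\Re(\psi\overline{\psi'}(p)p^{-iv})$ in the first case and $2+2\sum_\pm\cos((t\pm t')\log p)$ in the second. The lemma follows.
\end{proof}

\section{Pairs of zeros}\label{S4}

In this section we prove Theorem~\ref{T2}. Let $Z$ be Hardy's function, so that $Z(u)^2=(X\zeta^2)(\frac12+iu)$. The function $\frac12Z^2(Z'/Z)''$ is real on the real axis. In $|\Im u|<\frac12$ its only poles are simple ones at the simple zeros, with residues $|\zeta'(\rho)|^2$. Hence
\[
\sum_\gamma|\zeta'(\rho)|^2w(\gamma-t)=\frac1{2\pi}\Im\int_{\Im u=-1/\cL}Z(u)^2\Big(\frac{Z'}Z\Big)''(u)\,w(u-t)\,du.
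\]
For $\Re u\asymp T$ we have $(Z'/Z)''(u)=-i(\zeta'/\zeta)''(\frac12+iu)+O(T^{-2})$. Thus Lemma~\ref{loc} gives
\[
\sum_\gamma|\zeta'(\rho)|^2w(\gamma-t)=\frac{\cL^3}\pi\Re D_{a_G}(t;w)+O(T^{-1/3}),\qquad G(y)=\frac{y^2}2.
\]
By~\eqref{f3} we have $a_G^\sharp(x)=\frac x{16}(x^2-\frac13)$. Hence, by~\eqref{f2} and~\eqref{planch},
\[
\|a_G\|^2=\frac{5!\,3!+4\cdot2!\,2!\,3!}{24\cdot9!}=\frac{34}{9!},\qquad\|\Pi a_G\|^2=\frac1{512}\Big(\frac17-\frac2{15}+\frac1{27}\Big)=\frac{33}{9!}.
\]
Arguing as for~\eqref{win} and applying Proposition~\ref{P1}, we obtain
\begin{equation}\label{pairs}
\sum_{\gamma,\gamma'}|\zeta'(\rho)\zeta'(\rho')|^2r(\gamma-\gamma')\phi\Big(\frac\gamma T\Big)\sim\frac{\cL^6}{2\pi^2}\cdot\frac{12}\pi\cdot\frac{34+33}{9!}\,T\cL^3=\frac{67\,T\cL^9}{60480\pi^3}.
\end{equation}

It remains to show that only close pairs matter. Let $\zeta^*$ be the entire completed zeta-function. Both $|\zeta^*(s)|$ and $|\zeta^*(s)/(s-\rho)|$ increase with $\Re s\ge\frac12$. Together with subharmonicity this gives, for $\gamma\asymp T$,
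\[
|\zeta'(\rho)|^2\ll\cL^2\big|\zeta(\rho+\tfrac1{2\cL})\big|^2\ll\cL^3\int_{|t-\gamma|\le1/\cL}|\zeta(\sigma_0+it)|^2dt.
\]
The number of zeros with $|t-\gamma|\le1/\cL$ is $\ll\cL^{-1}\Re(\zeta^{*\prime}/\zeta^*)(\sigma_0+it)\ll\fm(t)$. By~\eqref{m1}, for $4/\cL\le\eta\le T^{1/5}$ we therefore have
\[
\sum_{\gamma\asymp T}\ \sum_{\eta<|\gamma'-\gamma|\le2\eta}|\zeta'(\rho)\zeta'(\rho')|^2\ll T\cL^{8+\eps}\big(\eta^{-1}+\eta\log^2(2+\eta)\big).
\]
As $r$ decays rapidly, the pairs with $|\gamma-\gamma'|>\cL^{-1+\delta}$ contribute $o(T\cL^9)$ to~\eqref{pairs}. For the other pairs $r(\gamma-\gamma')=1+o(1)$. The same bound shows that, without the weight $r$, the pairs with $\cL^{-1+\delta}<|\gamma-\gamma'|\le\cL^{1-\delta}$ contribute $o(T\cL^9)$. Since the terms are non-negative, we can let $\phi$ approximate the indicator function of $[1,2]$ from above and below. Summing over dyadic intervals gives the theorem. \qed

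\section{The mean values}\label{S5}

Here we deduce Proposition~\ref{P1} from Proposition~\ref{P2}. We use the bound
\begin{equation}\label{add}
\sum_{m\le x}d(m)d(m+k)\ll k^{1/2}x\log^2x\qquad(x\ge2,\ k\ge1).
\end{equation}
For small $k$ this follows from the asymptotic formula in the additive divisor problem~\cite{Mot}, and for $k\ge\log^2x$ from trivial estimates.

We expand the left hand side of~\eqref{diag} as a sum over $m,n\asymp T$. By integration by parts, a term with $m\neq n$ is $\ll d(m)d(n)|m-n|^{-3}$. So these terms contribute $O(T\cL^2)$. The terms with $m=n$ give $\sum a(n)\overline{b(n)}V(n/T)$, where
\[
V(x)=\frac1x\int(\hat w_1\overline{\hat w_2})\Big(\frac1{2\pi}\log\frac{2\pi x}u\Big)\phi(u)\,du,\qquad\int V=2\pi\int\phi\int w_1w_2.
\]
Thus~\eqref{diag} follows from~\eqref{ip}.

Let $\mathcal C(a,b)$ be the left hand side of~\eqref{cross} and put
\[
\Delta(a,b):=\limsup_{T\to\infty}\Big|\frac{\mathcal C(a,b)}{T\cL^3}-\kappa\langle\Pi a,\bar b\rangle\Big|.
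\]
This is a seminorm in each variable. By~\eqref{diag} and the Cauchy--Schwarz inequality it is $O(\|a\|\|b\|)$, so it extends continuously to $\mathcal H\times\mathcal H$.

For $s=\frac12+it$ and $u=\xi/\cL$ we have $X(s)\zeta(s+iu)\zeta(s-iu)=Z(t+u)Z(t-u)(1+O(1/t))$. By Lemma~\ref{loc}, $D_{\tau_\xi}$ is therefore real up to $O(T^{-1/2})$, and~\eqref{diag} gives $\Delta(\tau_\xi,b)=0$. It follows that
\begin{equation}\label{perp}
\Delta(a,b)=\Delta(a-\Pi a,b).
\end{equation}

On the other hand, $X(\frac12+it)^2=-i(t/2\pi e)^{2it}(1+O(1/t))$. We expand $\mathcal C(a,b)$ and evaluate each integral at its stationary point $t=2\pi\sqrt{mn}$, with an error $O(1)$. The errors add up to $O(T\cL^2)$. The main terms form the sum in Proposition~\ref{P2}, with
\[
U(x_1,x_2)=\sqrt2\,\pi e(-\tfrac18)\,\hat w_1\Big(\frac{\log(x_1/x_2)}{4\pi}\Big)\hat w_2\Big(\frac{\log(x_2/x_1)}{4\pi}\Big)\phi(2\pi\sqrt{x_1x_2}).
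\]
Hence
\[
\Delta(a,b)\le\|b\|\big(C\|a\|Q^{-1/2}+(C_Q+|\kappa|)\|\Pi a\|\big)
\]
for $a,b\in\cA$, and by continuity for all $a,b\in\mathcal H$. With~\eqref{perp} this gives $\Delta(a,b)\le C\|a\|\|b\|Q^{-1/2}$. Letting $Q\to\infty$ we obtain~\eqref{cross}. \qed

\section{The bilinear form}\label{S6}

We now prove Proposition~\ref{P2}. Put
\[
H:=\cL^{1/3},\qquad M:=TH,\qquad N:=T/H.
\]
Error terms and $o(1)$ may depend on $a$, $b$ and $Q$. Implied constants which multiply a norm are independent of $a$ and $b$, and depend on $Q$ only where this is indicated.

\subsection{Unequal lengths}
Let $\psi$ be a character modulo $h\le\cL$. Write each integer as $m=m_0m_1$, with $m_0\mid h^\infty$ and $(m_1,h)=1$. For $a\in\cA$ and any function $\theta$ with $|\theta|\le1$, consider
\begin{equation}\label{tw}
F(s)=\sum_ma(m)\theta(m_0)\psi(m_1)m^{-s}.
\end{equation}
If $a=d*\Lambda_{G_1}*\dots*\Lambda_{G_k}$, then $a(m_0m_1)=\sum_Ia_I(m_0)a_{I^c}(m_1)$, where $I\subseteq\{1,\dots,k\}$ and $a_I$ is the convolution of $d$ with the $\Lambda_{G_i}$ for $i\in I$. Moreover $\sum_{m_0\mid h^\infty}|a_I(m_0)|m_0^{-1/2}\ll h^\eps$. So $F$ continues to $\Re s\ge\sigma_0$, with at most a pole at $1$ and polynomial growth, and by~\eqref{car}
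\begin{equation}\label{twb}
F(\sigma_0+it)\ll h^\eps\cM(t,\psi)\qquad(T^{1/2}\ll|t|\ll T^2).
\end{equation}

\begin{lemma}\label{mel}
Let $F_i(s)=\sum a_i(n)n^{-s}$, for $i=1,2$, be series of the form~\eqref{tw}. Let $M_1,M_2\in[N,M]$ and $T':=\sqrt{M_1M_2}/h$. Let $W$ be supported in a fixed compact subset of $\R_{>0}^2$ and have bounded derivatives. Then
\begin{multline*}
\sum_{m,n}\frac{a_1(m)a_2(n)}{(mn)^{1/4}}e\Big(-\frac{2\sqrt{mn}}h\Big)W\Big(\frac m{M_1},\frac n{M_2}\Big)\\
=\int_{|v|\le T^{1/4}}\int_{|t|\asymp T'}F_1(\sigma_0+it+iv)F_2(\sigma_0+it)M_1^{iv}(M_1M_2)^{\sigma_0-\frac14+it}\,\widetilde W(t,v)\,dt\,dv+O(1).
\end{multline*}
Here $\widetilde W$ depends only on $W$, $T'$ and $\sigma_0$, and $\widetilde W(t,v)\ll T'^{-1/2}(1+|v|)^{-J}$.
\end{lemma}

\begin{proof}
We apply Mellin inversion to $(x_1x_2)^{-1/4}e(-2T'\sqrt{x_1x_2})W(x_1,x_2)$, with variables of imaginary parts $t+v$ and $t$. In the coordinates $x_1$ and $y=x_1x_2$, the oscillating factors of the Mellin transform are $x_1^{iv}$ and $y^{it}e(-2T'\sqrt y)$. Integration by parts in $x_1$ saves $(1+|v|)^{-J}$. The integral over $y$ is $O(T'^{-1/2})$ by the second derivative test if $|t|\asymp T'$, and is $O((T'+|t|)^{-J})$ otherwise. We move both contours to $\sigma_0$. At the poles we have $t=0$ or $v=-t$, so the residues are negligible.
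\end{proof}

Let $\mathcal K(M_1,M_2)$ be the sum in Proposition~\ref{P2} with the weight $U(m/M_1,n/M_2)$. The integrals that Lemma~\ref{mel} gives for $\mathcal K(T,T)$ and $\mathcal K(M,N)$ differ only by the factor $H^{iv}$. By~\eqref{twb} and~\eqref{m1},
\begin{equation}\label{unb}
\mathcal K(T,T)-\mathcal K(M,N)\ll T\cL^{2+\eps}\int_\R\frac{|H^{iv}-1|\,|\zeta(1+\frac1\cL+iv)|^2}{(1+|v|)^{J}}\,dv\ll T\cL^{2+2\eps}.
\end{equation}

\subsection{Poisson summation}
Let $c(y):=\sum_ma(m)m^{-1/4}e(-2\sqrt{my})U(m/M,y/N)$. By the Cauchy--Schwarz inequality and~\eqref{ip},
\begin{equation}\label{cs}
|\mathcal K(M,N)|^2\ll(\|b\|^2+o(1))N\cL^3\,\Sigma,\qquad\Sigma:=\sum_n\frac{|c(n)|^2}{\sqrt n}.
\end{equation}
Since $MN=T^2$, by~\eqref{unb} and~\eqref{cs} it suffices to prove that
\begin{equation}\label{goal}
\limsup_{T\to\infty}\frac\Sigma{M\cL^3}\le O\Big(\frac{\|a\|^2}Q\Big)+O_Q(\|\Pi a\|^2).
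\end{equation}

By Poisson summation,
\[
\Sigma=\sum_{h\in\Z}\Sigma_h,\qquad\Sigma_h:=2\int_0^\infty|c(z^2)|^2e(-hz^2)\,dz.
\]
Clearly $\Sigma_{-h}=\overline{\Sigma_h}$ and $|\Sigma_h|\le\Sigma_0$. Let $\Omega(x,x',z):=U(x,z^2)\overline{U(x',z^2)}$ for $z>0$, and $\Omega:=0$ for $z\le0$. Then
\[
\Sigma_h=2\sum_{m,m'}\frac{a(m)\overline{a(m')}}{(mm')^{1/4}}\int_\R\Omega\Big(\frac mM,\frac{m'}M,\frac z{\sqrt N}\Big)e\big(2z(\sqrt{m'}-\sqrt m)-hz^2\big)\,dz.
\]
For $h=0$ the integral is $\ll\sqrt N(1+|m-m'|/H)^{-3}$. By~\eqref{add}, the terms $m\ne m'$ contribute $O(H^{3/2}M\cL^2)$ to $H\Sigma_0$. Hence
\begin{equation}\label{zero}
H\Sigma_0\ll(\|a\|^2+o(1))M\cL^3.
\end{equation}
For $h\ge1$ we complete the square. For a smooth compactly supported $W$, Parseval's identity gives
\[
\int_\R W(z/\sqrt N)e(-h(z-z_0)^2)\,dz=\frac{e(-1/8)}{\sqrt{2h}}\Big(W(z_0/\sqrt N)+O\Big(\frac1{hN}\Big)\Big).
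\]
It follows that $\Sigma_h=\cS_h(1)+O(h^{-3/2}T^{2/3})$, where for $(x,h)=1$ we define
\begin{multline*}
\cS_h(x):=\frac{\sqrt2\,e(-1/8)}{\sqrt h}\sum_{m,m'}\frac{a(m)\overline{a(m')}}{(mm')^{1/4}}\,e\Big(\frac{xm+\bar xm'}h\Big)e\Big(-\frac{2\sqrt{mm'}}h\Big)\\
\times\Omega\Big(\frac mM,\frac{m'}M,\frac Hh\cdot\frac{\sqrt{m'}-\sqrt m}{\sqrt M}\Big).
\end{multline*}
This vanishes unless $h\ll H$. Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Using $|\Sigma_h|\le\Sigma_0$ for $|h|\le2H/Q$, we obtain
\begin{equation}\label{s1}
\Sigma=2\Re\sum_h\omega(Qh/H)\cS_h(1)+O(H\Sigma_0/Q+T^{2/3}).
\end{equation}

\subsection{Completing the Kloosterman sum}
Let $H/Q\le h\ll H$. We claim that
\begin{equation}\label{rig}
\cS_h(x)=\cS_h(1)+O(HM\cL^{2+\eps})\qquad\text{for all }(x,h)=1.
\end{equation}
With $m=m_0m_1$ as above, we have
\[
e\Big(\frac{xm}h\Big)=\sum_{\psi\bmod h}\theta_\psi(m_0)\psi(x)\psi(m_1),\qquad\theta_\psi(m_0):=\frac1{\varphi(h)}\sum_{y\bmod h}\overline{\psi(y)}e\Big(\frac{m_0y}h\Big),
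\]
and $|\theta_\psi|\le1$. We expand $e(\bar xm'/h)$ in the same way and get
\[
\cS_h(x)=\sum_{\psi,\psi'\bmod h}\psi(x)\overline{\psi'(x)}\,\cS_h(\psi,\psi').
\]
Here $\sqrt h\,\cS_h(\psi,\psi')$ is independent of $x$, and it is a sum as in Lemma~\ref{mel} with $M_1=M_2=M$. The terms with $\psi=\psi'$ do not depend on $x$. If $\psi\ne\psi'$, then $L(1+\frac1\cL+iv,\psi\overline{\psi'})\ll\log(h(2+|v|))$. So~\eqref{twb} and~\eqref{m1} give
\[
\cS_h(\psi,\psi')\ll h^{-1/2}M^{1/2}(M/h)^{1/2}\cL^{2+\eps}=h^{-1}M\cL^{2+\eps}.
\]
Summing over $\psi\neq\psi'$ proves~\eqref{rig}.

Let $\cS_h^*:=\frac1h\sum_x\cS_h(x)$, the sum being over the reduced residues. This is $\cS_h(1)$ with $e((m+m')/h)$ replaced by $S(m,m';h)/h$, where $S(m,m';h)$ is the Kloosterman sum. By~\eqref{rig},
\[
\cS_h(1)=\cS_h^*\sum_{q\mid h}\frac{\mu^2(q)}{\varphi(q)}+O(HM\cL^{2+\eps}),\qquad|\cS_h^*|\le\Sigma_0+O(HM\cL^{2+\eps}).
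\]
We insert this in~\eqref{s1}. We have $H^2\cL^{2+\eps}=o(\cL^3)$ and $\sum_{q>Q}(q\varphi(q))^{-1}\ll1/Q$. With~\eqref{zero} we conclude that
\begin{equation}\label{s2}
\Sigma\le2\sum_{q\le Q}\mu^2(q)|\mathcal T_q|+O\Big(\frac{\|a\|^2}Q+o(1)\Big)M\cL^3,\qquad\mathcal T_q:=\sum_{q\mid h}\omega(Qh/H)\cS_h^*.
\end{equation}

\subsection{The Kuznetsov formula}
Fix a squarefree $q\le Q$ and write $y=4\pi\sqrt{mm'}/h$. Then
\[
\mathcal T_q=\frac1{\sqrt{HM}}\sum_{m,m'}a(m)\overline{a(m')}\sum_{q\mid h}\frac{S(m,m';h)}h\,e^{-iy}\,\Psi\Big(\frac mM,\frac{m'}M,\frac yT\Big),
\]
where $\Psi\in\mathcal C_c^\infty(\R_{>0}^3)$ depends only on $U$ and $Q$. By Fourier series, $\Psi=\sum_iV_{i,1}\otimes\overline{V_{i,2}}\otimes V_{i,3}$. The factors are supported in a fixed compact subset of $\R_{>0}$, and $\sum_i\prod_{k}\|V_{i,k}\|_{\mathcal C^J}<\infty$ for every $J$.

For $\Phi\in\mathcal C_c^\infty(\R_{>0})$, the Kuznetsov formula~\cite[Theorem 1]{DI} states that
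\[
\sum_{q\mid h}\frac{S(m,m';h)}h\Phi(y)=\sum_{\mathfrak g}\check\Phi(\nu_{\mathfrak g})\overline{\rho_{\mathfrak g}(m)}\rho_{\mathfrak g}(m')+\sum_{\mathfrak a}\int_\R\check\Phi(2iu)\overline{\rho_{\mathfrak a}(m,u)}\rho_{\mathfrak a}(m',u)\,du.
\]
Here $\mathfrak g$ runs over orthonormal bases of holomorphic and Maass cusp forms for $\Gamma_0(q)$, and $\mathfrak a$ over the cusps. The Fourier coefficients are normalized as in the large sieve. We have $\check\Phi(\nu)=\int\mathcal J_\nu(y)\Phi(y)\,dy/y$. Up to a bounded factor, $\mathcal J_\nu$ is $J_\nu$ in the holomorphic case and $(J_\nu-J_{-\nu})/\sin(\pi\nu/2)$ otherwise.

By~\cite[Proposition 2.6]{ILS} and~\cite[Section 5]{BM}, the bases can be chosen so that each newform $\ff$ of level dividing $q$ gives rise to $O_q(1)$ elements, with
\[
\rho_{\mathfrak g}(n)=\omega_\ff^{1/2}\sum_{l\mid(n,q)}c_{\mathfrak g}(l)\lambda_\ff(n/l),\qquad c_{\mathfrak g}(l)\ll_q1.
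\]
The Eisenstein series are combinations of the series of level one evaluated at $lz$ with $l\mid q$, see~\cite[Section 3]{CI}. This gives, with $\lambda_u:=\tau_{u\cL}$,
\[
\rho_{\mathfrak a}(n,u)=\frac1{\zeta(1+2iu)}\sum_{l\mid(n,q)}c_{\mathfrak a}(l,u)\lambda_u(n/l),\qquad c_{\mathfrak a}(l,u)\ll_q1.
\]

For $\Phi(y)=e^{-iy}V(y/T)$ we have
\begin{equation}\label{bes}
\check\Phi(\nu)\ll T^{-1/2}(1+|\nu|^2/T)^{-10}\|V\|_{\mathcal C^{24}}.
\end{equation}
Indeed, for $y\asymp T$ we have $\mathcal J_\nu(y)\ll T^{-1/2}$ if $|\nu|\le T^{2/3}$, and $\mathcal J_\nu(y)\ll1$ always. The operator $\mathcal D=(y\frac d{dy})^2+y^2$ is symmetric for $dy/y$, and $\mathcal D\mathcal J_\nu=\nu^2\mathcal J_\nu$. The terms in $y^2$ cancel in $\mathcal D\Phi$, so that $T^{-1}\mathcal D\Phi$ has the same form as $\Phi$. Each application of $\mathcal D$ therefore gains a factor $T/|\nu|^2$, and twelve applications give~\eqref{bes}.

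Since $\sqrt{HMT}=M$, we arrive at
\begin{equation}\label{s3}
\mathcal T_q\ll_Q\frac1M\sum_i\|V_{i,3}\|_{\mathcal C^{24}}\,\mathcal Q(V_{i,1})^{1/2}\mathcal Q(V_{i,2})^{1/2},
\end{equation}
where, with $S_l(\lambda):=\sum_ma(lm)\lambda(m)V(lm/M)$,
\[
\mathcal Q(V):=\sum_{l\mid q}\bigg(\sum_\ff\frac{\omega_\ff\,|S_l(\lambda_\ff)|^2}{(1+|\nu_\ff|^2/T)^{10}}+\int_\R\frac{|S_l(\lambda_u)|^2}{|\zeta(1+2iu)|^2}\,\frac{du}{(1+u^2/T)^{10}}\bigg).
\]

\begin{lemma}\label{spec}
For some $J$ we have $\mathcal Q(V)\ll_{a,Q}\|V\|_{\mathcal C^J}^2M^2\cL^3$. Moreover
\[
\limsup_{T\to\infty}\frac{\mathcal Q(V)}{M^2\cL^3}\ll_Q\|V\|_\infty^2\|\Pi a\|^2.
\]
\end{lemma}

By dominated convergence in~\eqref{s3}, the lemma gives $\limsup|\mathcal T_q|/(M\cL^3)\ll_Q\|\Pi a\|^2$. Together with~\eqref{s2} this proves~\eqref{goal}, and hence Proposition~\ref{P2}.

\subsection{Proof of Lemma~\ref{spec}}
We normalize $\|V\|_{\mathcal C^J}=1$. The parts with $|\nu_\ff|>T$ or $|u|>T$ are negligible by trivial bounds.

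Suppose first that $a$ is the sequence of coefficients of $F_{A,B}$, with all shifts of modulus at most $\frac14$. Let $\lambda$ be $\lambda_\ff$ or $\lambda_u$, and let $L(s)=\sum\lambda(n)n^{-s}$. We claim that
\begin{equation}\label{eul}
\sum_m\frac{a(lm)\lambda(m)}{m^s}=Y(s)\frac{\prod_{\alpha\in A}L(s+\alpha/\cL)}{\prod_{\beta\in B}L(s+\beta/\cL)},\qquad Y(s)\ll|\zeta(2s)|^{-1},
\end{equation}
with $Y$ holomorphic in $s$ and in the shifts for $\Re s\ge\sigma_0$. The factors of $Y$ at $p\mid q$ are bounded. For $p\nmid q$ write $\lambda(p^k)=(z^{k+1}-z^{-k-1})/(z-z^{-1})$, and let $a^{-1}$ be the Dirichlet inverse of $a$. Then the factor of $Y$ at $p$ is
\[
1-\sum_{k\ge2}\frac{a^{-1}(p^k)\lambda(p^{k-2})}{p^{ks}}=1-\frac1{p^{2s}}+O\Big(\frac{\log p}{\cL\,p^{1+1/\cL}}+\frac1{p^{5/4}}\Big),
\]
because $a^{-1}(p^2)=1+O(p^{1/(2\cL)}\cL^{-1}\log p)$. The errors have a bounded sum, which proves~\eqref{eul}.

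\medskip
\emph{Cusp forms.} Let $a\in\cA$. We differentiate~\eqref{eul} with respect to the shifts, using Cauchy's estimates for $Y$ and~\eqref{car} for the quotient. Thus the series on the left of~\eqref{eul} is $\ll\cM(t,\ff)|\zeta(2s)|^{-1}$ for $s=\sigma_0+it$ and $|t|\le T$. Write $|t|_*:=|t|+1/\cL$, so that
\[
|\zeta(2\sigma_0+2it)|^{-1}\ll|t|_*,\qquad\zeta(1+\tfrac1\cL+it)\ll(1+|t|)^2/|t|_*.
\]
By Mellin inversion and~\eqref{m2}, for $T^{1/2}\le K\le T$ we get
\[
\sum_{|\nu_\ff|\le K}\omega_\ff|S_l(\lambda_\ff)|^2\ll K^2M\cL^{2+\eps}\iint\frac{|t|_*|t'|_*}{|t-t'|_*^2\,|t+t'|_*^2}\,\frac{dt\,dt'}{(1+|t|+|t'|)^{3}}\ll K^2M\cL^{3+\eps}.
\]
In the last step we used $|t|_*|t'|_*\le\max_\pm|t\pm t'|_*^2$. Summing over dyadic $K$, we see that the cusp forms contribute
\[
O(TM\cL^{3+\eps})=O(M^2\cL^{3+\eps}/H)=o(M^2\cL^3).
\]

\medskip
\emph{Eisenstein series.} We return to the coefficients of $F_{A,B}$. For $\lambda=\lambda_u$ the right hand side of~\eqref{eul} is $Y(s)F_{A,B}(s+iu)F_{A,B}(s-iu)$. We apply Mellin inversion and move the contour to $\Re s=\frac35$. On RH the new integral is $O(M^{2/3})$ for $|u|\le T$.

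If $1/\cL\le|u|\le T$, the poles are enclosed by the circles of radius $1/(2\cL)$ about $1\pm iu$. On these circles one of the factors $F_{A,B}$ is $O(\cL^2)$ and the other is $O(|\zeta(1+2iu)|^2)$. Hence
\begin{equation}\label{e1}
S_l(\lambda_u)\ll M\cL\,|\zeta(1+2iu)|^2(1+|u|)^{-2}+M^{2/3}.
\end{equation}
If $u=\xi/\cL$ with $|\xi|\le\Xi$, for a fixed $\Xi\ge1$, we use a single circle about $1$. On it $Y(s)$ tends to a constant which depends only on $l$. Comparing with~\eqref{ipf}, we get, uniformly in $\xi$,
\begin{equation}\label{e2}
S_l(\lambda_u)=\Big(\kappa_l\langle a,\tau_\xi\rangle\int V+o(1)\Big)M\cL^3
\end{equation}
for a constant $\kappa_l$. Both~\eqref{e1} and~\eqref{e2} are uniform in the shifts. By Cauchy's formula they therefore hold for all $a\in\cA$.

By~\eqref{e1}, the range $|u|>\Xi/\cL$ contributes $O_a(M^2\cL^3/\Xi)+o(M^2\cL^3)$ to $\mathcal Q(V)$. In the remaining range $|\zeta(1+2iu)|^{-2}\sim4\xi^2/\cL^2$. By~\eqref{e2} and~\eqref{planch}, this range contributes for each $l$ at most
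\[
\Big(4\Big|\kappa_l\int V\Big|^2\int_\R|\langle a,\tau_\xi\rangle|^2\xi^2d\xi+o(1)\Big)M^2\cL^3=\Big(2\pi\Big|\kappa_l\int V\Big|^2\|\Pi a\|^2+o(1)\Big)M^2\cL^3.
\]
Taking $\Xi=1$ gives the first assertion of the lemma. Letting $T\to\infty$ and then $\Xi\to\infty$ gives the second. \qed

\appendix
\section{}

We check that Proposition~\ref{P1} agrees with random matrix theory. Let $z_1,\dots,z_N$ be the eigenvalues of a Haar distributed unitary matrix, and let $P(x)=\prod_j(1+xz_j)=\sum_ke_kx^k$. The analogue of $X$ is $x^{-N}e_N^{-1}$. Averaging over $|x|=1$, we see that the analogue of $D_a$ is $a/e_N$, where $a$ is a symmetric polynomial, homogeneous of degree $N$.

The Schur polynomials $s_\lambda$ with $|\lambda|=N$ form an orthonormal basis of these polynomials. The conjugate of $s_\lambda e_N^{-2}$ is the irreducible character of highest weight $(2-\lambda_N,\dots,2-\lambda_1)$. This weight is a partition only if $\lambda_1\le2$, and in that case it equals $\lambda$. So $\E(s_\lambda s_{\lambda'}e_N^{-2})$ is $1$ if $\lambda=\lambda'$ and $\lambda_1\le2$, and is $0$ otherwise.

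By the dual Jacobi--Trudi identity, the $s_\lambda$ with $\lambda_1\le2$ span the same space as the products $e_ke_{N-k}$. This is also the span of the coefficients of $x^N$ in $P(xe^{iu})P(xe^{-iu})$ for $u\in\R$, which are the analogues of the $\tau_\xi$. Thus~\eqref{diag} and~\eqref{cross} have exact counterparts for every $N$.

Finally, let $a$ be the coefficient of $x^N$ in $\prod_{\alpha\in A}P(xe^{-\alpha/N})/\prod_{\beta\in B}P(xe^{-\beta/N})$, and define $b$ similarly from the complex conjugates of $A'$ and $B'$. By Cauchy's identity, $\E(a\bar b)$ is the coefficient of $y^N$ in
\[
\frac{\prod_{\alpha,\beta'}(1-ye^{-(\alpha+\beta')/N})\prod_{\beta,\alpha'}(1-ye^{-(\beta+\alpha')/N})}{\prod_{\alpha,\alpha'}(1-ye^{-(\alpha+\alpha')/N})\prod_{\beta,\beta'}(1-ye^{-(\beta+\beta')/N})}.
\]
The substitution $y=e^{-z/N}$ shows that $N^{-3}\E(a\bar b)$ tends to the right hand side of~\eqref{ipf}.

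\end{document}
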